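\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bV}{{\overline V}}
\newcommand{\bS}{{\overline S}}
\newcommand{\G}{\Gamma}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Hyperbolic surfaces in $\PP^3$ by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 14J70, 14N05}
\keywords{generic projection, double curve, secant bundle, Kobayashi
hyperbolic, symmetric square}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shiffman and Zaidenberg on the
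Kobayashi hyperbolicity of generic projections to $\PP^3$ of cartesian and
symmetric squares of curves. The normalized double curve of such a projection
is a complete intersection in the bundle of secant lines, and adjunction
shows that its canonical class is ample. The argument applies to every
projective embedding of every smooth hyperbolic surface. We also shorten the
proof that the least degree for symmetric squares of general curves is 16.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a simpler proof of the main theorem of Shiffman and
Zaidenberg \cite[Theorems 2.5, 3.13 and 3.17]{SZ}, which produces two classes
of singular hyperbolic surfaces in $\PP^3$. Let $C$ be a smooth complex
projective curve of genus $g$. Their theorem says, first, that for $g\ge2$ a
generic projection to $\PP^3$ of $C\times C$, in any projective embedding, is
Kobayashi hyperbolic and has C-hyperbolic normalization. Second, if $g\ge 3$
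and $C$ has general moduli, a generic projection of the symmetric square
$C_2$, in any embedding, is Kobayashi hyperbolic of degree at least $16$.
A hyperbolic surface of degree exactly $16$ arises from every curve of genus
$3$ which is neither hyperelliptic nor bielliptic.

Here {\it general moduli} means that countably many proper subvarieties of
the moduli space are excluded, and a space is {\it C-hyperbolic} if bounded
holomorphic functions separate the points of some unramified covering of it.
By Brody's theorem \cite{Br}, \cite[(3.6.3)]{Ko}, a compact complex space is
Kobayashi hyperbolic (briefly, {\it hyperbolic}) exactly when every
holomorphic map from $\C$ to it is constant.

The difficulty is to show that the double curve of the projection has no
rational or elliptic component. The proof in \cite{SZ} starts from the
classification of the singularities of a generic projection and from the
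irreducibility of its double curve. The genus of this curve is then extracted
from a system of enumerative formulas involving the triple points and pinch
points. The resulting expression has terms of both signs. It is estimated
separately for the two classes, and separately for small and large $g$, by
means of lower bounds for the degree and the sectional genus. The closest
later work that we know is that of Ciliberto and Zaidenberg \cite{CZ} on
symmetric cubes in $\PP^4$. They control the multiple loci by moving the
center of projection and by mapping to the Jacobian, which is assumed simple.

In \S\ref{sec-projection} we realize the normalized double curve as a
complete intersection $\G$ in the bundle of secant lines. Its canonical class
is then a sum of three terms, two nef and one ample (Proposition
\ref{ample}). Only Bertini's theorem, the trisecant lemma and adjunction are
needed; the classification of singularities, the irreducibility theorem, the
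enumerative formulas and the estimates all drop out. We conclude that a
generic projection of {\it any} smooth hyperbolic projective surface is
hyperbolic (Theorem \ref{main}), a statement for which we know no earlier
reference. The case of $C\times C$ follows at once in \S\ref{sec-square}
(Theorem \ref{square}). In \S\ref{sec-symmetric} we treat $C_2$, including
the assertions on the degree (Theorem \ref{symmetric}). The further numerical
estimates of \cite{SZ} and its study of very ample divisors are neither used
nor reproved.

Several ingredients are borrowed. Describing the double curve by the secants
which meet the center is classical; see \cite{Mo}, and \cite{GP} for a
treatment of multiple loci by Hilbert schemes. The secant bundle goes back to
Schwarzenberger \cite{Sc}; for surfaces see \cite{Ca}. The lifting of entire
curves at the end of \S\ref{sec-projection} is the argument of
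\cite[Proposition 1.1]{SZ}. The two examples below, and the idea of bounding
the degree by the double point formula, also come from \cite{SZ}.

\section{The double curve of a generic projection}\label{sec-projection}

Let $V\subset\PP^N$ be a smooth connected projective surface which is not
contained in a $\PP^3$. The {\it trisecant lemma} states that the line
through two general points of $V$ contains no third point of $V$. (See
\cite[\S1.1]{Ca}, or apply the general position theorem
\cite[III.1]{ACGH} to a general hyperplane section.)

Let $G$ be the Grassmannian of linear subspaces $\Lambda\subset\PP^N$ of
codimension $4$; {\it generic} refers to a dense Zariski open subset of $G$.
A generic $\Lambda$ misses $V$, and projection from it is a finite morphism
$\pi:V\to\bV\subset\PP^3$ onto a surface $\bV$. Let $\bS\subset\bV$ be the
closed set of points whose scheme-theoretic fibre has length at least $2$.
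By Nakayama's lemma, $\pi$ is an isomorphism over $\bV\setminus\bS$.

Denote by $X$ the Hilbert scheme of subschemes $\xi\subset V$ of length $2$.
This is a smooth fourfold, obtained by blowing up the diagonal of $V\times V$
and dividing by the exchange of factors. Each $\xi$ spans a line $\ell_\xi$,
which defines a morphism from $X$ to the Grassmannian of lines $\Gr(1,N)$.
The {\it secant bundle} is the $\PP^1$-bundle over $X$ given by
$$P=\{(\xi,z)\in X\times\PP^N \mid z\in\ell_\xi\}.$$
Let $\sigma:P\to\PP^N$ be the second projection, and put
$$\G=\sigma^{-1}(\Lambda).$$
A subscheme $\xi$ lies in a fibre of $\pi$ exactly when $\ell_\xi$ meets
$\Lambda$. Hence the morphism $\phi:\G\to\PP^3$, $(\xi,z)\mapsto\pi(\xi)$,
has image $\bS$.

\begin{lem}\label{normal}
For generic $\Lambda$, the scheme $\G$ is a smooth curve (possibly
disconnected or empty), and $\phi$ is injective outside a finite set.
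Consequently $\phi:\G\to\bS$ and $\pi:V\to\bV$ are the normalizations.
\end{lem}

\begin{proof}
Four general members of a base point free linear system cut out $\G$ on the
smooth fivefold $P$, so the first assertion is Bertini's theorem.

The curves $\G$ are the fibres over $G$ of
$$I=\{(\xi,z,\Lambda)\in P\times G\mid z\in\Lambda\}.$$
Being a Grassmann bundle over $P$, the variety $I$ is irreducible, of
dimension $5+(\dim G-4)=\dim G+1$. Call a point of $I$ {\it good} if $\xi$
consists of two distinct points and the span
$\langle\Lambda,\ell_\xi\rangle$ contains no other point of $V$.

A general point of $I$ is good. Indeed, $\ell_\xi$ contains no third point of
$V$ by the trisecant lemma. For a general $\Lambda$ through $z$, the span
$\langle\Lambda,\ell_\xi\rangle$ is the intersection of three general
hyperplanes through $\ell_\xi$. These have no common point on the surface
$V\setminus\ell_\xi$, where the hyperplanes through $\ell_\xi$ have no base
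point.

The points which are not good thus lie in a closed subset of dimension at
most $\dim G$, so a generic $\G$ contains only finitely many of them. A good
point $(\xi,z)$ of $\G$ is recovered from its image $w$ under $\phi$: the set
$\pi^{-1}(w)$ is $\xi$, and $z=\ell_\xi\cap\Lambda$. Hence $\phi:\G\to\bS$ is
finite and birational. Since $\dim\bS\le1$, the finite map $\pi$ is
birational too.
\end{proof}

\begin{prop}\label{ample}
If $K_V$ is nef and $\Lambda$ is generic, then every component of $\G$ has
genus at least $2$.
\end{prop}

\begin{proof}
Let $\cU$ be the pull-back to $X$ of the tautological rank $2$ subbundle on
$\Gr(1,N)$, so that $P$ is the bundle of one-dimensional subspaces of $\cU$.
Let $A=-c_1(\cU)$ be the Pl\"ucker class and $M=c_1(\sigma^*\cO(1))$. We omit
pull-backs to $P$ from the notation. The relative tangent bundle of $P\to X$
is $\operatorname{Hom}(\cO(-M),\,\cU/\cO(-M))$, of class $2M-A$. Therefore
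$K_P=K_X+A-2M$, and adjunction gives
\begin{equation}\label{adj}
K_\G=(K_P+4M)|_\G=(K_X+A+2M)|_\G .
\end{equation}

The class $M$ is nef. So is $K_X$. Indeed, let $\beta:B\to V\times V$ be the
blow-up of the diagonal, with exceptional divisor $D$. The double cover
$\rho:B\to X$ is ramified along $D$, so
$$\rho^*K_X=K_B-D=\beta^*K_{V\times V},$$
and $K_{V\times V}$ is nef.

Finally, $A|_\G$ is ample, because $\G\to\Gr(1,N)$ is finite. To see this,
note that a line $\ell$ in its image meets both of the disjoint sets
$\Lambda$ and $V$, and hence lies in neither. So $z=\ell\cap\Lambda$ is
determined by $\ell$, and $\xi$ is one of the finitely many degree $2$
subdivisors of the divisor $V\cap\ell$ on $\ell$.

By (\ref{adj}), $K_\G$ has positive degree on every component of $\G$.
\end{proof}

\begin{thm}\label{main}
Let $V\subset\PP^N$ be any smooth connected hyperbolic projective surface.
Then its generic projection $\bV\subset\PP^3$ is a hyperbolic surface of the
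same degree, with normalization $V$.
\end{thm}

\begin{proof}
If $V$ lies in a $\PP^3$, a generic projection maps this $\PP^3$
isomorphically, and we are done. Otherwise $\pi$ is the normalization by
Lemma \ref{normal}; in particular it preserves the degree. A smooth
projective surface whose canonical class is not nef contains a rational curve
\cite[Theorem 1.13]{KM}. So $K_V$ is nef, and Proposition \ref{ample}
applies.

Let $f:\C\to\bV$ be holomorphic and nonconstant. If $f(\C)\not\subset\bS$,
then $\pi^{-1}\circ f$ is holomorphic outside the discrete set $f^{-1}(\bS)$.
As $\pi$ is finite, its singularities are removable, and we obtain a
nonconstant map $\C\to V$. If $f(\C)\subset\bS$, then $f$ lifts in the same
way through $\phi$ to a curve of genus at least $2$. Both cases are
impossible, so $\bV$ is hyperbolic by Brody's theorem.
\end{proof}

\section{The cartesian square of a curve}\label{sec-square}

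For $g\ge2$ the universal cover of $C\times C$ is the bidisc. Thus
$C\times C$ is C-hyperbolic, and it is hyperbolic by Liouville's theorem.
Theorem \ref{main} now gives the first class of surfaces.

\begin{thm}\label{square}
Let $C$ be a smooth projective curve of genus $g\ge2$. For every embedding
$C\times C\hookrightarrow\PP^N$, the generic projection of the image to
$\PP^3$ is Kobayashi hyperbolic, and its normalization is C-hyperbolic. \qed
\end{thm}

\begin{ex}\label{deg32}
For a smooth plane quartic $C$, the Segre map embeds
$C\times C\subset\PP^2\times\PP^2$ in $\PP^8$ with degree $2\cdot4\cdot4=32$.
Its generic projection is a hyperbolic surface of degree $32$.
\end{ex}

\section{The symmetric square of a curve}\label{sec-symmetric}

In this section $C$ is a non-hyperelliptic curve of genus $g\ge3$, regarded
as a curve in its Jacobian $J$, and $\tau:C\times C\to V'=C_2$ is the
quotient map. Since $C$ has no $g^1_2$, the Abel--Jacobi map identifies $V'$
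with the surface $C+C\subset J$ \cite[IV.1]{ACGH}.

To apply Theorem \ref{main} we need the hyperbolicity of $V'$. By a theorem
of Green \cite{Gre}, a closed subvariety of a complex torus is hyperbolic if
it contains no translate of a nonzero subtorus. The absence of elliptic
curves on $V'$ in the next lemma is due to Harris and Silverman \cite{HS} and
to Abramovich and Harris \cite{AH}; we include a proof for completeness.

\begin{lem}\label{hypsym}
If $C$ is not bielliptic, that is, not a double cover of an elliptic curve,
then $V'$ is hyperbolic.
\end{lem}

\begin{proof}
Suppose that $V'$ contains a translate $T$ of a nonzero subtorus $T_0$.
Since $C$ lies in no translate of a proper subtorus, $T\ne V'$, so $T$ is an
elliptic curve. Let $\psi:C\to R\subset J/T_0$ be the induced map onto its
image. The curve $R$ again lies in no translate of a proper subtorus, so its
geometric genus is at least $g-1$.

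The map $\psi$ is birational. Otherwise the Riemann--Hurwitz formula would
force $g=3$ and make $C$ an unramified double cover of a curve of genus $2$.
But an involution of a smooth plane quartic is linear, hence fixes a line
pointwise, and so has a fixed point on the quartic.

The sum $c=\psi(p)+\psi(q)$ is the same for all $p+q\in T$. The reflection
$y\mapsto c-y$ therefore preserves $R$, and induces a nontrivial involution
$\iota$ of its normalization $C$. All but finitely many points of $T$ have
the form $p+\iota(p)$. Hence $T$ is birational to $C/\iota$, and $C$ is
bielliptic, a contradiction.
\end{proof}

We turn to the degree, for which we quote two classical facts. First, a
smooth projective surface of degree $n$, with hyperplane class $H$ and
canonical class $K$, satisfies
\begin{equation}\label{double}
n(n-10)\ \ge\ 5H\cdot K+K^2-c_2 .
\end{equation}
Indeed, by Severi's double point formula the difference of the two sides is
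twice the number of double points of a generic projection to $\PP^4$
\cite[\S9.3]{Fu}. Second, if $C$ has general moduli, then $C$ is neither
hyperelliptic nor bielliptic, and by a theorem of Hurwitz $\NS(C\times C)$ is
generated by the two fibre classes $E,F$ and the diagonal $\Delta$
\cite[\S2.5]{GH}.

\begin{prop}\label{degree}
If $C$ has general moduli, every projective embedding of $V'$ has degree
$n\ge16$.
\end{prop}

\begin{proof}
From $\tau^*K\equiv(2g-2)(E+F)-\Delta$, $\Delta^2=2-2g$ and
$2c_2=(2-2g)^2+(2-2g)$ we get
$$K^2=(g-1)(4g-9)\ \ge\ (g-1)(2g-3)=c_2 .$$
A general holomorphic $2$-form on $J$ is nonzero on $V'$, so $H\cdot K\ge0$,
and the Hodge index theorem gives $H\cdot K\ge\sqrt{nK^2}$. Thus
(\ref{double}) yields
$$n>10\qquad\text{and}\qquad n(n-10)^2\ge25K^2 .$$
For $g\ge4$ we have $K^2\ge21$, whence $n\ge16$. For $g=3$ we have $K^2=6$,
whence $n\ge14$. In this case write the symmetric class $\tau^*H$ as
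$(a+k)(E+F)-k\Delta$ with $a,k\in\Z$. Then
$n=\frac12(\tau^*H)^2=a^2-3k^2$. Reduction modulo $3$ excludes $n=14$, and
reduction modulo $4$ excludes $n=15$.
\end{proof}

\begin{ex}\label{deg16}
Let $g=3$, so that $C\subset\PP^2$ is a smooth quartic. The bundle
$K_C\boxtimes K_C$ descends to a line bundle $K_C^{(2)}$ on $V'$ whose
sections are the symmetric tensors $\Sym^2H^0(K_C)$. If points of $\PP^2$ are
regarded as linear forms, the map $V'\to\PP^5$ defined by these sections is
multiplication, $[v]+[w]\mapsto[vw]$. It is injective by unique
factorization.

It is also an immersion. Parametrize $C$ near a point by
$v(s)=\sum v_is^i$, with $v_0,v_1$ independent, and near a different point by
$w(t)=\sum w_it^i$, with $w_0,w_1$ independent. The constant and linear
coefficients of $v(s)w(t)$ are $v_0w_0$, $v_1w_0$, $v_0w_1$. They are
independent, as $w_0$ divides only the first two. At a point of the diagonal,
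$s+t$ and $st$ are local coordinates on $V'$, and to first order in them
$$v(s)v(t)=v_0^2+(s+t)\,v_0v_1+st\,(v_1^2-2v_0v_2)+\cdots .$$
These coefficients are independent, as $v_0$ divides only the first two.

Hence $K_C^{(2)}$ is very ample. Its pull-back to $C\times C$ is the
hyperplane class of Example \ref{deg32}, so it embeds $V'$ with degree $16$.
\end{ex}

Theorem \ref{main}, together with Lemma \ref{hypsym}, Proposition
\ref{degree} and Example \ref{deg16}, gives the second class of surfaces.

\begin{thm}\label{symmetric}
Let $C$ be a smooth projective curve of genus $g\ge3$ which is neither
hyperelliptic nor bielliptic. For every embedding $C_2\hookrightarrow\PP^N$,
the generic projection of the image to $\PP^3$ is a Kobayashi hyperbolic
surface with normalization $C_2$. Its degree is at least $16$ if $C$ has
general moduli. For every such $C$ of genus $3$, the bundle $K_C^{(2)}$ is
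very ample and yields a hyperbolic surface of degree $16$. \qed
\end{thm}

\begin{rem}
These normalizations are not C-hyperbolic \cite[Corollary 3.9]{SZ}. Here is
an abridged form of the argument. The map $\tau$ lifts to the connected
covering of $V'$ defined by the subgroup $\tau_*\pi_1(C\times C)$. The lift
is finite, hence surjective. Since $\tau^{-1}(2p)$ is a single point, this
covering has one sheet, so $\tau_*$ is onto. The two factors of
$\pi_1(C\times C,(p,p))$ commute and have the same image, so $\pi_1(V')$ is
abelian. By Lin's theorem \cite{Li}, bounded holomorphic functions are
constant on any connected Galois covering of a compact complex manifold with
abelian deck group.
\end{rem}

\end{document}
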